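# Short Symmetric Proofs in the Ideal Proof System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawar, Grädel, Kullmann and Pago proved that the Cai-Fürer-Immerman equations have polynomial-size symmetric refutations in the Ideal Proof System (IPS). We give a direct proof by writing down a certificate of depth three with linearly many gates. The certificate is linear in the axioms, which answers one of their open questions. We also give short proofs of their upper bounds for subset sum, for the pigeonhole principle and for graphs distinguished in Choiceless Polynomial Time. For the pigeonhole principle, the bound drops from exponential to cubic.

## 1 Introduction

In the *Ideal Proof System* of Grochow and Pitassi [11], a system of polynomial equations is refuted by a single algebraic circuit, which expresses 1 in terms of the axioms. Dawar, Grädel, Kullmann and Pago [4] asked what it costs to make this circuit respect the symmetries of the axioms. They related the question to logics from finite model theory and studied it on three standard families of instances.

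Our main subject is the most intricate construction of [4], a polynomial-size symmetric refutation of the *Cai-Fürer-Immerman* (CFI) equations [3]. It adapts the choiceless algorithm of Dawar, Richerby and Rossman [6]. Two deeply nested circuits are built by induction over the vertices of the base graph, and a parity argument shows that their unwanted monomials cancel. The resulting certificate is not linear. The linear certificate given in [4] has exponential size, and it is left open there whether this is necessary. We know of no later simplification.

We replace both constructions by one formula. Every assignment of bits to the edges selects one equation at each vertex, and the selected equations add up to 1. We weight this sum by the monomial encoding the assignment and add over all assignments. The result is symmetric. It is also small, because each equation involves only three edges, so the sum over the remaining edges factorises. The full proof, in Section 3.1, needs nothing beyond the definitions.

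We then turn to *subset sum* and the *pigeonhole principle*. Subset sum follows from the product rule for derivatives. The pigeonhole principle follows by a known reduction to subset sum, used for constant-depth IPS by Hakoniemi, Limaye and Tzameret [12, Section 6.5], which turns out to preserve all symmetries.

Finally, we reprove that graphs distinguished in *Choiceless Polynomial Time* (CPT) have small symmetric non-isomorphism proofs. In [4], this rests on a theorem of Pago [13], whose proof passes through the Deep Weisfeiler Leman model. We use neither, and work directly with the presentation of CPT by iterated interpretations [9].

The table compares the size bounds. Here $m$ is the number of edges of the base graph.

| | CFI | Subset sum | Pigeonhole principle | CPT-distinguishable graphs |
|---|---|---|---|---|
| [4], unrestricted | polynomial | polynomial | $O(3^n n)$ | polynomial |
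| [4], linear | $O(2^m)$ | polynomial | $O(3^n n)$ | polynomial |
| this paper, linear | $O(m)$ | $O(n^2)$ | $O(n^3)$ | polynomial |

## 2 Preliminaries

### 2.1 Symmetric algebraic circuits

Circuits have input gates labelled by variables or field elements, and sum and product gates of unbounded fan-in. The *size* of a circuit is its number of gates. A gate that is needed twice as an argument is passed through copying gates of fan-in one.

Let a finite group $\Gamma$ act on the variables. A circuit is *$\Gamma$-symmetric* if the action of each $\pi\in\Gamma$ on the input gates extends to an automorphism of the circuit. Our circuits have one input gate for each variable or constant used. Their other gates are indexed by objects that $\Gamma$ permutes, so symmetry can be read off from the indices.

### 2.2 Symmetric IPS proofs

Let $\mathcal F\subseteq\mathbb F[X]$ be a finite $\Gamma$-invariant set of *axioms*. Take a new variable $y_f$ for each $f\in\mathcal F$, and put $\pi(y_f)=y_{\pi(f)}$. A *certificate* is a polynomial $C(\vec x,\vec y)$ with
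$$C(\vec x,\vec 0)=0\qquad\text{and}\qquad C(\vec x,\vec f)=1 .$$
It is *linear* if it has the form $\sum_f y_f\,g_f(\vec x)$, in which case the first condition is automatic. A *$\Gamma$-symmetric refutation* is a $\Gamma$-symmetric circuit computing a certificate. The *Boolean axiom* for a variable $x$ is $x^2-x$.

## 3 Upper bounds

### 3.1 The Cai-Fürer-Immerman equations

Let $G=(V,E)$ be a connected 3-regular graph with $m$ edges, and let $E(v)$ be the set of edges at $v$. Fix $u\in V$, and put $a_u=1$ and $a_v=0$ for $v\ne u$.

**Definition 1** (CFI equations). The system $\mathrm{CFI}(G,u,1)$ over $\mathbb F_2$ has variables $x^e_0,x^e_1$ for $e\in E$. It consists of the Boolean axioms and
$$
\begin{aligned}
f^v_\alpha&=a_v+\sum_{e\in E(v)}\bigl(x^e_{\alpha(e)}+\alpha(e)\bigr) &&\text{for } v\in V,\ \alpha\in\mathbb F_2^{E(v)},\\
f^e&=x^e_0+x^e_1+1 &&\text{for } e\in E .
\end{aligned}
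$$

The group $\Gamma$ consists of all $\pi\in\mathbb F_2^E$ with $\sum_{e\in E(v)}\pi(e)=0$ for every $v$. It acts by $\pi(x^e_i)=x^e_{i+\pi(e)}$. Write $\pi|v$ for the restriction of $\pi$ to $E(v)$, and $y^v_\alpha$, $y^e$ for the axiom variables. Then $\pi$ fixes $y^e$ and sends $y^v_\alpha$ to $y^v_{\alpha+\pi|v}$.

**Theorem 2.** *For every $G$ and $u$, the system $\mathrm{CFI}(G,u,1)$ has a $\Gamma$-symmetric linear refutation over $\mathbb F_2$ of depth 3 and size $O(m)$.*

*Proof.* Enumerate the edges as $e_1,\dots,e_m$, and put $s_e=x^e_0+x^e_1$ and $S=\prod_{e\in E}s_e$. The certificate is $A+B$, where
$$
A=\sum_{v\in V}\ \sum_{\alpha\in\mathbb F_2^{E(v)}} y^v_\alpha\prod_{e\in E(v)}x^e_{\alpha(e)}\prod_{e\notin E(v)}s_e,
\qquad
B=\sum_{r=1}^m y^{e_r}\prod_{q<r}s_{e_q}.
$$
It is visibly linear. Multiplying out the factors $s_e$ gives
$$
A=\sum_{\lambda\in\mathbb F_2^E}\Bigl(\prod_{e\in E}x^e_{\lambda(e)}\Bigr)\sum_{v\in V}y^v_{\lambda|v}.
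$$
For every $\lambda$ we have $\sum_v f^v_{\lambda|v}=\sum_v a_v=1$, since each edge contributes the same term at its two ends. Hence
$$A(\vec x,\vec f)=\sum_\lambda\prod_e x^e_{\lambda(e)}=S.$$
Since $f^e=s_e+1$, the sum $B(\vec x,\vec f)$ telescopes to $S+1$. So $A(\vec x,\vec f)+B(\vec x,\vec f)=1$.

The circuit has a sum gate for each $s_e$, a product gate for each of the $8|V|$ terms of $A$ and the $m$ terms of $B$, and one sum gate as output. Each $\pi\in\Gamma$ fixes the gates $s_e$ and the terms of $B$, and sends the term $(v,\alpha)$ of $A$ to the term $(v,\alpha+\pi|v)$. This is an automorphism of the circuit. ∎

The sum $B$ already appears in the exponential linear refutation of [4]. There, each monomial of $S$ is cancelled using one vertex chosen for that monomial, and these choices cause the exponential cost. The new ingredient is $A$, which uses all vertices for every monomial.

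The polynomial bound in [4] is stated for a non-linear certificate. To obtain one, replace $B$ by $1+\prod_e(1+y^e)$. This also vanishes at $\vec y=\vec 0$ and takes the value $S+1$ at $\vec y=\vec f$.

### 3.2 Subset sum

Let $\mathbb F$ have characteristic 0 or greater than $n$, and let $\beta\in\mathbb F\setminus\{0,\dots,n\}$.

**Definition 3** (Subset sum [7]). The *subset sum* system consists of $\sum_{j=1}^n x_j-\beta$ and the Boolean axioms. The *lifted* system consists of $\sum_{j=1}^n x_jx'_j-\beta$ and the Boolean axioms. The group $\mathrm{Sym}_n$ permutes the indices $j$.

**Theorem 4.** *Both systems have $\mathrm{Sym}_n$-symmetric linear refutations of constant depth and size $O(n^2)$. Neither has a certificate of degree at most $n$.*

Constant-depth refutations and the degree lower bound are due to Forbes, Shpilka, Tzameret and Wigderson [7]. Like them, we use Ben-Or's interpolation trick (see [14]). The following lemma avoids the coefficient computations of [4, 7].

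**Lemma 5.** *There are $\mu_0,\dots,\mu_n\in\mathbb F$ such that*
$$
K=\sum_{r=0}^n\mu_r\Bigl(w\prod_{l}(1+rz_l)-r\sum_{j=1}^n w_j\prod_{l\ne j}(1+rz_l)\Bigr)
$$
*becomes $1$ under the substitution $w=\sum_j z_j-\beta$ and $w_j=z_j^2-z_j$.*

*Proof.* Let $Q(t)=\prod_l(1+tz_l)$ and $Q_j(t)=\prod_{l\neq j}(1+tz_l)$, and consider the operator $L=(1+t)\frac{d}{dt}-\beta$. Since $(1+t)z_j=z_j(1+tz_j)-t(z_j^2-z_j)$, the product rule gives
$$
LQ=\Bigl(\sum_j z_j-\beta\Bigr)Q-t\sum_j(z_j^2-z_j)\,Q_j .
$$
So the substitution turns $K$ into $\sum_r\mu_r\,(LQ)(r)$.

As $L(1+t)^i=(i-\beta)(1+t)^i$, the operator $L$ is invertible on the polynomials in $\mathbb F[t]$ of degree at most $n$. The evaluations at $0,\dots,n$ span the dual of this space. We can therefore choose the $\mu_r$ so that $\sum_r\mu_r\,(Lg)(r)=g(0)$ for all $g$ in the space. Apply this to the coefficient of each $\vec z$-monomial in $Q$, and note that $Q(0)=1$. ∎

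The expression for $K$ is a constant-depth circuit of size $O(n^2)$. It is linear in $w,w_1,\dots,w_n$ and symmetric under permutations of the pairs $(z_j,w_j)$.

*Proof of Theorem 4.* For subset sum, $K$ itself is the refutation, with $z_j=x_j$. For the lifted system, take $z_j=x_jx'_j$ and $w_j=(x'_j)^2y_j+x_jy'_j$, where $y_j,y'_j$ stand for the Boolean axioms of $x_j,x'_j$. Substituting the axioms turns $w_j$ into $z_j^2-z_j$, as required.

Now take a certificate of degree $k$. Set the variables of the Boolean axioms to 0 and, in the lifted case, set all $x'_j$ to 1. What remains is divisible by the variable of the sum axiom. Dividing by it and then substituting $\sum_jx_j-\beta$ for it gives a polynomial $g$ of degree less than $k$ that equals $1/(\sum_jx_j-\beta)$ on $\{0,1\}^n$. Thus
$$
\sum_{\vec x\in\{0,1\}^n}(-1)^{x_1+\dots+x_n}g(\vec x)=\sum_{i=0}^n\binom ni\frac{(-1)^i}{i-\beta}=\frac{n!}{\prod_{i=0}^n(i-\beta)}\ne0 .
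$$
The left side vanishes if $\deg g<n$. So $k>n$. ∎

### 3.3 Pigeonhole principle

**Definition 6.** The system $\mathrm{PHP}(n+1,n)$ over $\mathbb Q$ has variables $x_{ij}$ for $i\in[n+1]$ and $j\in[n]$. It consists of the pigeon axioms $\sum_jx_{ij}-1$, the hole axioms $x_{ij}x_{i'j}$ for $i\neq i'$, and the Boolean axioms.

**Theorem 7.** *$\mathrm{PHP}(n+1,n)$ has a $(\mathrm{Sym}_{n+1}\times\mathrm{Sym}_n)$-symmetric linear refutation of constant depth and size $O(n^3)$.*

*Proof.* As in [12], let $z_j=\sum_ix_{ij}$ count the pigeons in hole $j$. Then
$$
\sum_jz_j-(n+1)=\sum_i\Bigl(\sum_jx_{ij}-1\Bigr),\qquad
z_j^2-z_j=\sum_i(x_{ij}^2-x_{ij})+2\sum_{\{i,i'\}}x_{ij}x_{i'j},
$$
where the last sum ranges over two-element sets. Let $w$ and $w_j$ be the two right-hand sides, with each axiom replaced by its variable. Feed these into $K$ with $\beta=n+1$. By Lemma 5, the result is a linear refutation.

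Permuting pigeons fixes the gates $w$, $z_j$ and $w_j$. Permuting holes fixes $w$ and permutes the pairs $(z_j,w_j)$. So the circuit is symmetric. It has $O(n^3)$ input gates and $O(n^2)$ other gates. ∎

## 4 Applications in Finite Model Theory and Graph Isomorphism

Let $G$ and $H$ be coloured graphs with at most $n$ vertices. The system $P_{\rm iso}(G,H)$ over $\mathbb Q$ [1] has a variable $x_{vw}$ for each pair of equally coloured vertices $v\in G$ and $w\in H$. For other pairs we put $x_{vw}=0$. Its axioms are:

- $\sum_wx_{vw}-1$ for each $v$, and $\sum_vx_{vw}-1$ for each $w$;
- $x_{vw}x_{v'w'}$ whenever $vv'\mapsto ww'$ is not a partial isomorphism;
- the Boolean axioms.

The symmetry group is $\Gamma=\mathrm{Aut}(G)\times\mathrm{Aut}(H)$. Unless $-1$ is an axiom, every vertex occurs in a variable, so we may measure sizes in terms of $n$.

Write $\mathcal C^k$ for first-order logic with $k$ variables and counting quantifiers $\exists^{\ge r}$. A *$\mathcal C^k$-interpretation* $I$ consists of $\mathcal C^k$-formulas $\delta(\bar x)$, $\varepsilon(\bar x,\bar x')$ and $\varphi_R(\bar x_1,\dots,\bar x_r)$, with the displayed variables counted among the $k$. The structure $I(\mathfrak A)$ is formed from the tuples satisfying $\delta$, with relations defined by the $\varphi_R$, by factoring out the congruence $\varepsilon$.

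No formal presentation of CPT is fixed in [4]. We use the one of Grädel, Kaiser, Pakusa and Schalthöfer [9], who prove that it defines the same queries as the set-based one. A sentence applies an initial interpretation, iterates a second one until a halting condition holds, and then evaluates an output condition. It rejects if the number of steps or elements exceeds its polynomial bound $q(n)$. On structures of bounded size, the equicardinality quantifiers of [9] can be written out with counting quantifiers. Variables and resources are counted in this presentation.

**Theorem 8.** *Fix $k\ge2$ and a polynomial $q$.*

1. *If a $\mathcal C^k$-sentence distinguishes $G$ and $H$, then $P_{\rm iso}(G,H)$ has a $\Gamma$-symmetric linear refutation of size $n^{O(k)}$. After substituting the axioms, all its gates have degree at most $k$.*
2. *If a CPT-sentence with $k$ variables and bound $q$ accepts $G$ and rejects $H$, then $P_{\rm iso}(G,H)$ has a $\Gamma$-symmetric linear refutation of size $(n+q(n))^{O_k(1)}$.*

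The second part is the CPT simulation of [4]. The first differs from their statement for fixed-point logic with counting, which bounds the degree *before* substitution. We do not prove that form. It is obtained in [4] by converting a bounded-degree polynomial calculus refutation into a bounded-degree certificate. Such a certificate would give a bounded-degree Nullstellensatz refutation, which need not exist in general [2]. We avoid this conversion in both parts.

### 4.1 Symmetrising derivations

Call a family of polynomials $(p_z)_{z\in Z}$, indexed by a finite $\Gamma$-set, *equivariant* if $\pi(p_z)=p_{\pi z}$. A circuit *computes it symmetrically* if it has a gate for each $p_z$ and each $\pi$ extends to an automorphism that permutes these gates accordingly.

Fix an equivariant family $P=(p_z)_{z\in Z}$ in $\mathbb Q[X]$, computed symmetrically in size $\sigma\ge|Z|$, and a number $d$. Let $U_i$ be the span of the products of at most $i$ members of $P$. For a $\Gamma$-invariant $\mathcal F\subseteq U_d$, let $J\subseteq U_d$ be the least subspace that contains $\mathcal F$ and satisfies
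$$p_z\cdot(J\cap U_{d-1})\subseteq J\quad\text{for all }z\in Z.$$

**Lemma 9.** *If $1\in J$, then $\mathcal F$ has a $\Gamma$-symmetric linear refutation of size $(\sigma+|\mathcal F|)^{O(d)}$. After substituting the axioms, each gate outside the circuit for $P$ computes an element of $U_d$.*

The proof applies the group averaging of [4] in every round of the derivation. Invariant spanning sets for such spaces also occur in [8].

*Proof.* Let $M$ be the number of tuples over $Z$ of length at most $d$. Every invariant subspace $W\subseteq U_d$ has an equivariant spanning family of size $M$. Indeed, declare the monomials in $X$ orthonormal and project the $M$ products orthogonally onto $W$. The projection commutes with $\Gamma$.

We extend the circuit for $P$ step by step. Call an equivariant family $(g_s)_{s\in S}$ *derived* once the circuit symmetrically computes $\vec y$-linear polynomials $C_s$ with $C_s(\vec x,\vec f)=g_s$. The axioms are derived by input gates. If $(g_s)$ is derived, then product gates derive $(p_zg_s)_{z,s}$.

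Moreover, any equivariant family $(h_t)_{t\in T}$ in the span of a derived family $(g_s)_{s\in S}$ can be derived with $O(|S||T|)$ further gates. To see this, write $h_t=\sum_sc_{t,s}g_s$. By equivariance, the coefficients $c_{\pi t,\pi s}$ work as well, for every $\pi$. Averaging over $\Gamma$, we may assume $c_{\pi t,\pi s}=c_{t,s}$. Then the sums $\sum_sc_{t,s}C_s$ are computed symmetrically.

Now put $J_0=\operatorname{span}\mathcal F$ and $J_{i+1}=J_i+\sum_zp_z\,(J_i\cap U_{d-1})$. These invariant spaces reach $J$ within $M$ rounds. Given a derived spanning family for $J_i$, derive one of size $M$ for $J_i\cap U_{d-1}$, multiply it by the $p_z$, and derive one of size $M$ for $J_{i+1}$. Finally, derive the one-element family $(1)$ and delete all gates that do not feed into it. ∎

### 4.2 Symmetric IPS proofs of graph non-isomorphism

Write $g\equiv h$ for $g-h\in J$. Let $\mathfrak A,\mathfrak B$ be structures of the same signature, and let $p=(p_{ab})_{a\in\mathfrak A,\,b\in\mathfrak B}$ be a matrix of members of $P$. For tuples, put $p_{\bar a\bar b}=\prod_ip_{a_ib_i}$.

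We say that $p$ *respects* a formula $\varphi(\bar x)$ if $p_{\bar a\bar b}\equiv0$ whenever exactly one of $\mathfrak A\models\varphi(\bar a)$ and $\mathfrak B\models\varphi(\bar b)$ holds. By the closure property of $J$, this remains true when unused variables are added to $\bar x$, up to a total of $d$. We call $p$ a *derivable isomorphism* if all its row and column sums are $\equiv1$ and it respects all atomic formulas, including equalities.

The next lemma is a version of an argument of Berkholz and Grohe [1].

**Lemma 10.** *A derivable isomorphism respects every $\mathcal C^d$-formula.*

*Proof.* Suppose that $p$ respects $\varphi(\bar x,\bar x')$, where at most $d$ variables are displayed. Given $\bar a$ and $\bar b$, let $R=\{\bar c:\mathfrak A\models\varphi(\bar a,\bar c)\}$ and $R'=\{\bar e:\mathfrak B\models\varphi(\bar b,\bar e)\}$. Then
$$
|R|\,p_{\bar a\bar b}\ \equiv\sum_{\bar c\in R,\ \bar e\in R'}p_{\bar a\bar b}\,p_{\bar c\bar e}\ \equiv\ |R'|\,p_{\bar a\bar b}.\tag{$\star$}
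$$
Indeed, the row sums give $p_{\bar a\bar b}\equiv\sum_{\bar e}p_{\bar a\bar b}\,p_{\bar c\bar e}$ for each $\bar c\in R$, and the terms with $\bar e\notin R'$ are $\equiv0$. The second congruence follows in the same way from the column sums.

Now use induction on formulas. Tuples that disagree on a Boolean combination disagree on one of its constituents. If they disagree on $\exists^{\ge r}x'\varphi$, then $|R|\neq|R'|$, and $(\star)$ gives $p_{\bar a\bar b}\equiv0$. ∎

To pass through an interpretation, we use averaged sums like those of Pago [13].

**Lemma 11.** *Let $p$ be a derivable isomorphism between $\mathfrak A$ and $\mathfrak B$, and let $I$ be a $\mathcal C^k$-interpretation with $2k\le d$. For classes $\alpha\in I(\mathfrak A)$ and $\beta\in I(\mathfrak B)$, put*
$$p'_{\alpha\beta}=\frac1{|\alpha|}\sum_{\bar a\in\alpha,\ \bar b\in\beta}p_{\bar a\bar b}.$$
*If these polynomials belong to $P$, then $p'$ is a derivable isomorphism between $I(\mathfrak A)$ and $I(\mathfrak B)$.*

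*Proof.* By Lemma 10, $p$ respects the formulas of $I$. This holds also after renaming or identifying free variables, which costs at most $k$ additional variables.

As $p$ respects $\delta$, the sum $\sum_\beta p'_{\alpha\beta}$ is congruent to the average over $\bar a\in\alpha$ of $\sum_{\bar b}p_{\bar a\bar b}$, where $\bar b$ ranges over all tuples. Each of these sums is $\equiv1$.

Next, $(\star)$ for the formula $\delta(\bar x')\wedge\varepsilon(\bar x,\bar x')$ gives $|\alpha|\,p_{\bar a\bar b}\equiv|\beta|\,p_{\bar a\bar b}$ for $\bar a\in\alpha$ and $\bar b\in\beta$. So modulo $J$ we may replace $1/|\alpha|$ by $1/|\beta|$, and the same argument applies to the column sums.

Finally, suppose that $\bar\alpha$ and $\bar\beta$ disagree on an atomic formula. Multiply out $p'_{\bar\alpha\bar\beta}$. Each term is a scalar multiple of some $p_{\bar a\bar b}$, where $\bar a,\bar b$ are concatenations of representatives. These disagree on the corresponding instance of $\varepsilon$ or $\varphi_R$, so each term is $\equiv0$. ∎

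*Proof of Theorem 8.* Let $\mathcal F=P_{\rm iso}(G,H)$. If $d\ge2$ and $P$ contains the matrix $p^0=(x_{vw})$, then the axioms make $p^0$ a derivable isomorphism between $G$ and $H$. For loops, we use the Boolean axioms to pass from $x_{vw}^2$ to $x_{vw}$.

For the first part, take $P=p^0$ and $d=k$. By Lemma 10, $p^0$ respects the distinguishing sentence. This says that the empty product $1$ lies in $J$, so Lemma 9 applies.

For the second part, let $G_0=G,G_1,\dots$ and $H_0=H,H_1,\dots$ be the structures of the two runs. As long as $G_t$ and $H_t$ satisfy the same $\mathcal C^k$-sentences, they have equal size and the runs take the same decisions. So there is a first stage $T\le q(n)+1$ at which a $\mathcal C^k$-sentence distinguishes them. Up to that stage, all structures have at most $(n+q(n))^k$ elements.

Starting from $p^0$, define $p^1,\dots,p^T$ by the formula of Lemma 11. Let $P$ consist of all their entries, and let $d=2k$. Automorphisms of $G$ and $H$ act on every $G_t$ and $H_t$ and preserve the sizes of classes. Hence the defining formulas, with one product gate for each $(t,\bar a,\bar b)$, compute $P$ symmetrically in size $(n+q(n))^{O_k(1)}$.

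By Lemma 11 and induction, $p^T$ is a derivable isomorphism between $G_T$ and $H_T$. Lemma 10 gives $1\in J$, and Lemma 9 gives the refutation. ∎

## 5 Conclusion and future work

The CFI equations and the pigeonhole principle were proposed in [4] as candidates for exponential lower bounds, against linear and unrestricted symmetric IPS respectively. Theorems 2 and 7 rule out both. The refutations have constant depth, so these instances also cannot yield the bounded-depth symmetric lower bounds asked for in [5].

The proof of Theorem 2 uses that each symmetry fixes every edge and only exchanges its two variables. It would be interesting to know how far the same weighting extends to linear systems whose symmetry groups are more complicated. The more elaborate liftings of subset sum in [10, 12] remain natural candidates for lower bounds.
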